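# AN ELEMENTARY PROOF OF ASYMPTOTIC NORMALITY FOR THE ACCELERATED FAILURE TIME MODEL WITH MISSING DATA

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Nan, Kalbfleisch and Yu on asymptotic linearity and normality for doubly weighted Gehan estimation with censored and missing data. Averaging over small balls bounds the stochastic error of the estimating function, at all parameter values at once, by a single integral. The mean of this integral is controlled by the variance of a U-statistic. Consistency, the root-$n$ rate and linearity then follow together, without empirical process theory, martingales, covering arguments or convex analysis. The weights may depend on the outcome and may have either sign. Estimated weights are also treated.

**1. Introduction.** Linear regression for a censored response is commonly fitted by comparing the ranks of residuals. Write $T$ and $C$ for the failure and censoring times on a given monotone scale, and put $Y=\min(T,C)$ and $\Delta=1(T\le C)$. Suppose that

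$$T_i=\theta_0'Z_i+e_i,\qquad i=1,\ldots,n,\tag{1.1}$$

where $\theta_0\in\Theta\subset\mathbb R^d$, and the error $e_i$ has unknown distribution function $F$ and is independent of $(Z_i,C_i)$. The logarithmic scale gives the accelerated failure time model.

For a fully observed cohort, the large sample theory of rank estimators is due to [17, 20, 21]. Fygenson and Ritov [4] exploited the fact that the Gehan estimating function is a monotone U-statistic, and [10] based computation on the associated convex loss. In case-cohort studies [16], covariates are measured on only part of the cohort, and subjects must be weighted. Predictable weights were handled in [14]; see [3, 11, 22] for related methods. Nan, Kalbfleisch and Yu [12] allowed two sets of outcome-dependent weights. Their main result, Theorem 3.3, gives asymptotic linearity and normality for the Gehan weight function. Its proof expands two estimated nuisance functions and uses permanence properties of Donsker classes, an approach developed further in [13].

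In this article, we prove that theorem by elementary means. The U-statistic form of the estimating function is known, also with weights [3, 22], and its projection is that of Hoeffding [7]. The type of uniform bound we use, the moment conditions behind it and the passage from the bound to the estimator go back to Huber [9], who applied Chebyshev's inequality on a system of cubes of varying sizes. Our contribution is to replace this discretization by one integral over $\mathbb R^d$, which also makes a preliminary proof of consistency unnecessary. The general idea of controlling a supremum by an integral is familiar from [5], where it is used for continuous paths.

Section 2 describes the estimating function, and Section 3 states the results for true and estimated weights. Section 4 compares the argument with other approaches. All proofs are in Section 5.

**2. Doubly weighted estimating function as a U-statistic.** Let $O_i$ be the record of subject $i$. It comprises $X_i=(Y_i,\Delta_i,Z_i)$, any sampling indicators and auxiliary variables, and two weights $\Omega_i$ and $W_i$. The records are independent copies of a record $O$ with law $P$, and

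$$E(\Omega\mid X)=E(W\mid X)=1.\tag{2.1}$$

Inverse selection probability weights are the leading example. Put $\varepsilon_\theta=Y-\theta'Z$ and $\varepsilon_0=\varepsilon_{\theta_0}$, with a second subscript indicating the subject. The estimating function of [12] is

$$\Psi_n(\theta)=\frac1n\sum_{i=1}^n\Omega_i\,\hat\rho_n(\varepsilon_{\theta i},\theta)\{Z_i-\hat\eta_n(\varepsilon_{\theta i},\theta)\}\Delta_i,$$

where

$$\hat\eta_n(t,\theta)=\frac{\sum_jW_j1(\varepsilon_{\theta j}\ge t)Z_j}{\sum_jW_j1(\varepsilon_{\theta j}\ge t)},\qquad
\hat\rho_n(t,\theta)=\frac{\sum_jW_j1(\varepsilon_{\theta j}\ge t)}{\sum_jW_j}.$$

Its population version is

$$\Psi(\theta)=P[\rho_0(\varepsilon_\theta,\theta)\{Z-\eta_0(\varepsilon_\theta,\theta)\}\Delta],$$

with $\rho_0(t,\theta)=\Pr(\varepsilon_\theta\ge t)$ and $\eta_0(t,\theta)=E(Z\mid\varepsilon_\theta\ge t)$. We set $\eta_0=0$ where $\rho_0=0$.

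For a function $g$ of two records, write

$$\mathbb U_ng=\frac1{n(n-1)}\sum_{i\ne j}g(O_i,O_j),\qquad Eg=Eg(O_1,O_2).$$

Let $D=Z_1-Z_2$ and $Q_\theta=\varepsilon_{\theta2}-\varepsilon_{\theta1}=Y_2-Y_1+\theta'D$, and define

$$k_\theta(O_1,O_2)=\Omega_1W_2\Delta_1D\,1(Q_\theta\ge0),\qquad U_n(\theta)=\mathbb U_nk_\theta .$$

The numerator of $\hat\rho_n$ cancels the denominator of $\hat\eta_n$, so that

$$\Psi_n(\theta)=c_nU_n(\theta),\qquad c_n=\frac{n-1}{\sum_jW_j}\to1\quad\text{almost surely}.\tag{2.2}$$

If the denominator of $\hat\eta_n$ vanishes, we take (2.2) as the definition of $\Psi_n$. For nonnegative weights, this is the usual convention that an empty risk set contributes zero. By (2.1),

$$E(k_\theta\mid O_1)=\Omega_1\rho_0(\varepsilon_{\theta1},\theta)\{Z_1-\eta_0(\varepsilon_{\theta1},\theta)\}\Delta_1,\qquad Ek_\theta=\Psi(\theta).\tag{2.3}$$

**3. Asymptotic properties.** Besides (1.1) and (2.1), the following two conditions are in force throughout.

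CONDITION (C1). The set $\Theta$ and the variables $Z$, $\Omega$ and $W$ are bounded.

CONDITION (C2). The distribution $F$ has a density $f$, and $\varepsilon_0$ has a conditional density $p(t\mid Z)$ that is bounded uniformly in $t$ and $Z$.

Both hold in [12]. There the parameter space is compact, the weights are bounded, and Conditions 1–3 of [21] supply bounded covariates and bounded error and censoring densities. The sum of the last two bounds is a bound for $p$. We do not need a derivative of $f$, finite Fisher information, smoothness of $\eta_0$ and $\rho_0$, or an assumption that $\Psi$ has a unique zero.

We write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=n^{1/2}(\mathbb P_n-P)$. The symbols $o_{p^*}$ and $O_{p^*}$ refer to outer probability, and $|\cdot|$ is the Euclidean norm of a vector or matrix. The letter $K$ stands for finite constants that depend only on the dimensions and the assumed bounds.

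3.1. *Using true weights.* All of the uniformity that we need is contained in the first theorem.

THEOREM 3.1. *There are random variables $\zeta_n\ge0$, with $E\zeta_n\le Kn^{-1/(4d+4)}$, such that, simultaneously for all $\theta\in\mathbb R^d$,*

$$|U_n(\theta)-U_n(\theta_0)-\Psi(\theta)+\Psi(\theta_0)|\le\zeta_n\,(n^{-1/2}+|\theta-\theta_0|).\tag{3.1}$$

THEOREM 3.2. *The function $\Psi$ vanishes at $\theta_0$ and has a continuous, symmetric derivative $\dot\Psi$. Put $A=\dot\Psi(\theta_0)$. If $A$ is nonsingular and $\tilde\theta_n\in\Theta$ satisfies $U_n(\tilde\theta_n)=O_{p^*}(n^{-1/2})$, then $\tilde\theta_n-\theta_0=O_{p^*}(n^{-1/2})$ and*

$$U_n(\tilde\theta_n)=U_n(\theta_0)+A(\tilde\theta_n-\theta_0)+o_{p^*}(n^{-1/2}).\tag{3.2}$$

The matrix $A$ is denoted by $\dot\Psi_\theta(\theta_0,\eta_0(\cdot,\theta_0),\rho_0(\cdot,\theta_0))$ in [12]. Asymptotic linearity is stated there without mention of nonsingularity, although the proof uses it to obtain the root-$n$ rate. We cover singular $A$ as well, and for this purpose alone we use the follow-up condition.

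CONDITION (C3). For some $\tau$ with $F(\tau)>0$ and some $\xi>0$, we have $\Pr(\varepsilon_0\ge\tau\mid Z)\ge\xi$ almost surely.

This is Condition (A) of [12] at $\theta=\theta_0$, where $\tau$ is the end of follow-up (see Section 6.1 of that article). With this meaning of $\tau$, the requirement $F(\tau)>0$ excludes only a study in which no failure can be observed, and then (3.3) below is trivial.

Let $\Lambda_0$ be the cumulative hazard function of $F$, and define

$$\begin{aligned}
m_1(X)&=\rho_0(\varepsilon_0,\theta_0)\{Z-\eta_0(\varepsilon_0,\theta_0)\}\Delta,\\
m_2(X)&=\int\rho_0(t,\theta_0)\{Z-\eta_0(t,\theta_0)\}1(\varepsilon_0\ge t)\,d\Lambda_0(t),\\
\varphi(O)&=\Omega\,m_1(X)-W\,m_2(X).
\end{aligned}$$

The next result is Theorem 3.3 of [12].

THEOREM 3.3. *Let $\hat\theta_n\in\Theta$ satisfy $\Psi_n(\hat\theta_n)=o_{p^*}(n^{-1/2})$.*

(i) *If either $A$ is nonsingular or Condition* (C3) *holds, then*

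$$n^{1/2}\Psi_n(\hat\theta_n)=n^{1/2}\Psi_n(\theta_0)+A\,n^{1/2}(\hat\theta_n-\theta_0)+o_{p^*}(1).\tag{3.3}$$

(ii) *If $A$ is nonsingular, then*

$$n^{1/2}(\hat\theta_n-\theta_0)=-A^{-1}\mathbb G_n\varphi+o_{p^*}(1),\tag{3.4}$$

*and the limit distribution is normal with mean zero and variance $\Sigma_0=A^{-1}P(\varphi\varphi')A^{-1}$.*

3.2. *Using estimated weights.* Now let $\Omega=W=W(O;\alpha_0)$, where $W(O;\alpha)$ has uniformly bounded first and second derivatives in $\alpha$ near $\alpha_0$. Let $\dot W$ be its gradient at $\alpha_0$, and put

$$B=P\{(m_2-m_1)\dot W'\}.$$

Denote by $\Psi_n^*$ the function $\Psi_n$ computed with both weights equal to $\hat W_i=W(O_i;\hat\alpha_n)$.

The parameter $\alpha$ describes the sampling mechanism. That is, it indexes laws $P_\alpha$ of $O$, with $P_{\alpha_0}=P$, that have the same $X$-marginal and satisfy $E_\alpha\{W(O;\alpha)\mid X\}=1$. Efficiency of $\hat\alpha_n$ has its usual meaning: this family is differentiable in quadratic mean at $\alpha_0$, with score $S$ and nonsingular information $P(SS')=V_0^{-1}$, and

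$$n^{1/2}(\hat\alpha_n-\alpha_0)=\mathbb G_n(V_0S)+o_{p^*}(1).$$

The following result recovers Theorem 3.4 of [12].

THEOREM 3.4. *Suppose that $A$ is nonsingular, that $\hat\alpha_n-\alpha_0=O_{p^*}(n^{-1/2})$ and that $\hat\theta_n^*\in\Theta$ satisfies $\Psi_n^*(\hat\theta_n^*)=o_{p^*}(n^{-1/2})$. Then*

$$n^{1/2}(\hat\theta_n^*-\theta_0)=-A^{-1}\{\mathbb G_n\varphi-B\,n^{1/2}(\hat\alpha_n-\alpha_0)\}+o_{p^*}(1).\tag{3.5}$$

*If $\hat\alpha_n$ is efficient, the limit distribution is normal with mean zero and variance $\Sigma_0-A^{-1}BV_0B'A^{-1}$.*

**4. Discussion.** Once (2.2) is noticed, two established methods offer alternatives to the proof in [12]. The first is the theory of U-processes, as in [8, 19]. It obtains a local version of (3.1) from entropy bounds and maximal inequalities, and it requires a separate proof of consistency.

The second is the convexity method; see [6] and, for U-statistics, [1, 2]. One expands a convex loss pointwise, makes the expansion locally uniform by the convexity lemma and localizes the minimizer. Linearity of the estimating function, and the behavior of its approximate roots, call for a further argument about subgradients or monotone maps. The method also relies on nonnegative weights. These are usual in practice, but the theorem does not assume them.

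In Section 5.1, an average over a ball and an interchange of expectation and integration take the place of these tools. The only limit theorems used in this article are the law of large numbers and the central limit theorem for independent, identically distributed variables.

The cancellation in (2.2) is particular to the Gehan weight function, for which Theorems 3.3 and 3.4 of [12] are stated. We do not treat the consistency and rate results given there for other weight functions.

**5. Proofs.**

5.1. *Proof of Theorem* 3.1. Write $\tilde{\mathbb U}_ng=\mathbb U_ng-Eg$. Each of the $n(n-1)$ terms of $\mathbb U_ng$ shares an index with at most $4(n-1)$ terms and is independent of the others. Hence

$$E|\tilde{\mathbb U}_ng|^2\le4E|g|^2/n.\tag{5.1}$$

Let $L$ be a bound for both $|D|$ and $|\Omega_1W_2D|$, and put $b_{v,r}=L\,1(|Q_v|\le Lr)$ for $v\in\mathbb R^d$ and $r>0$. If $|\theta-v|\le r$, then $|Q_\theta-Q_v|\le Lr$, so the indicators in $k_\theta$ and $k_v$ can differ only when $|Q_v|\le Lr$. Also, $Q_v$ has a bounded density given $(Y_1,Z_1,Z_2)$, by (C2). Thus

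$$|k_\theta-k_v|\le b_{v,r}\quad\text{for }|\theta-v|\le r,\qquad Eb_{v,r}+Eb_{v,r}^2\le Kr.\tag{5.2}$$

Let $s(v)=n^{-1/2}+|v-\theta_0|$ and $0<\gamma\le1$. Abbreviate $b_{v,\gamma s(v)}$ to $b_v$, and set

$$\chi(v)=|\tilde{\mathbb U}_n(k_v-k_{\theta_0})|+|\tilde{\mathbb U}_nb_v|.$$

By (5.2), both kernels here have second moment at most $Ks(v)$. So (5.1) gives

$$E\chi(v)\le K\{s(v)/n\}^{1/2}.\tag{5.3}$$

Take any $\theta$, and let $v$ lie in the ball with center $\theta$ and radius $\gamma s(\theta)/2$. Then $s(\theta)/2\le s(v)\le2s(\theta)$, and in particular $|\theta-v|\le\gamma s(v)$. By (5.2),

$$|\tilde{\mathbb U}_n(k_\theta-k_v)|\le\mathbb U_nb_v+Eb_v\le|\tilde{\mathbb U}_nb_v|+2Eb_v,$$

and therefore

$$|\tilde{\mathbb U}_n(k_\theta-k_{\theta_0})|\le\chi(v)+K\gamma s(\theta).$$

Divide by $s(\theta)$ and average over $v$ in the ball, whose volume is a constant multiple of $\gamma^ds(\theta)^d$. Using $s(v)\le2s(\theta)$, and then enlarging the domain of integration, we get

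$$\frac{|\tilde{\mathbb U}_n(k_\theta-k_{\theta_0})|}{s(\theta)}\le K\gamma+\frac K{\gamma^d}\int_{\mathbb R^d}\frac{\chi(v)}{s(v)^{d+1}}\,dv.$$

The right-hand side does not depend on $\theta$. Calling it $\zeta_n$, we have (3.1). By Fubini's theorem, (5.3) and the substitution $v=\theta_0+n^{-1/2}x$,

$$E\zeta_n\le K\gamma+K\gamma^{-d}n^{-1/4}\int_{\mathbb R^d}\frac{dx}{(1+|x|)^{d+1/2}}.$$

The integral is finite, and the choice $\gamma=n^{-1/(4d+4)}$ completes the proof. $\square$

5.2. *Proof of Theorem* 3.2. We first compute $\Psi(\theta_0)$. Since $e$ is independent of $(Z,C)$, the conditional subdensity of $\varepsilon_0$ on $\{\Delta=1\}$ is $p_1(t\mid Z)=f(t)\Pr(C-\theta_0'Z\ge t\mid Z)$. Equivalently,

$$p_1(t\mid Z)\,dt=\Pr(\varepsilon_0\ge t\mid Z)\,d\Lambda_0(t).\tag{5.4}$$

Integrating out $O_1$ by means of (2.1) and (5.4), we find

$$E(k_{\theta_0}\mid O_2)=W_2\int1(\varepsilon_{02}\ge t)\,\rho_0(t,\theta_0)\{\eta_0(t,\theta_0)-Z_2\}\,d\Lambda_0(t)=-W_2\,m_2(X_2).\tag{5.5}$$

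The function $m_2$ is bounded, because $\int\rho_0(t,\theta_0)\,d\Lambda_0(t)=E\Delta\le1$. Its integrand has mean zero for each $t$, by the definition of $\eta_0$. Hence $\Psi(\theta_0)=-Pm_2=0$.

We next differentiate $\Psi$. Given $(Z_1,Z_2)$, the subdensity of $\varepsilon_{01}-\varepsilon_{02}$ on $\{\Delta_1=1\}$ is

$$q(x)=\int p_1(t+x\mid Z_1)\,p(t\mid Z_2)\,dt.$$

It is uniformly bounded by (C2), and it is continuous in $x$ because translation is continuous in $L_1$. By (2.1) and dominated convergence,

$$\Psi(\theta_0+u)=E\Big\{D\int_{-\infty}^{u'D}q(x)\,dx\Big\},\qquad\dot\Psi(\theta_0+u)=E\{DD'q(u'D)\}.\tag{5.6}$$

Thus $\dot\Psi$ is everywhere continuous, symmetric and nonnegative definite.

If $A$ is nonsingular, the eigenvalues of $\dot\Psi$ are at least some $\lambda>0$ on a ball of some radius $\delta>0$ about $\theta_0$. Consequently,

$$u'\Psi(\theta_0+u)=\int_0^1u'\dot\Psi(\theta_0+tu)\,u\,dt\ge\lambda|u|\min(|u|,\delta).\tag{5.7}$$

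As $\Theta$ is bounded, there is a $\kappa>0$ with $|\Psi(\theta)|\ge\kappa|\theta-\theta_0|$ on $\Theta$. Inserting this in (3.1) gives

$$(\kappa-\zeta_n)|\tilde\theta_n-\theta_0|\le|U_n(\tilde\theta_n)|+|U_n(\theta_0)|+\zeta_nn^{-1/2}.$$

Here $\zeta_n\to0$ in probability, and $U_n(\theta_0)=O_p(n^{-1/2})$ by (5.1). Hence $\tilde\theta_n-\theta_0=O_{p^*}(n^{-1/2})$. At $\theta=\tilde\theta_n$, the right-hand side of (3.1) is then $o_{p^*}(n^{-1/2})$, and so is $\Psi(\tilde\theta_n)-A(\tilde\theta_n-\theta_0)$. This proves (3.2). $\square$

5.3. *Proof of Theorem* 3.3. Suppose first that $A$ is nonsingular. By (2.2), we have $U_n(\hat\theta_n)=o_{p^*}(n^{-1/2})$ and $\Psi_n(\theta_0)=U_n(\theta_0)+o_p(n^{-1/2})$. So (3.3) follows from (3.2).

By (2.3), (5.5) and $Ek_{\theta_0}=0$, we have $P\varphi=0$, and the bounded kernel

$$g(O_1,O_2)=k_{\theta_0}(O_1,O_2)-\Omega_1m_1(X_1)+W_2m_2(X_2)$$

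has conditional mean zero given either argument. Two terms of $\mathbb U_ng$ are therefore uncorrelated unless they involve the same two subjects, so $E|\mathbb U_ng|^2\le K/n^2$. It follows that

$$n^{1/2}U_n(\theta_0)=\mathbb G_n\varphi+n^{1/2}\mathbb U_ng=\mathbb G_n\varphi+o_p(1).\tag{5.8}$$

Together with (3.2), this gives (3.4), and the central limit theorem gives the limit distribution.

It remains to prove (i) for singular $A$ under (C3). Let $\mathcal L$ be the range of $E(DD')$, so that $D\in\mathcal L$ almost surely. Neither $U_n(\theta_0+u)$ nor $Au$ changes when $u$ is replaced by its orthogonal projection on $\mathcal L$. We may thus assume that $\hat\theta_n-\theta_0$ lies in a fixed bounded subset of $\mathcal L$. The proof of (3.2) then uses (5.7) only for $u\in\mathcal L$, so it suffices that $A$ be positive definite on $\mathcal L$. By (C3), $p(t\mid Z)\ge p_1(t\mid Z)\ge\xi f(t)$ for almost all $t\le\tau$. Hence $q(0)\ge\xi^2\int_{-\infty}^\tau f^2(t)\,dt>0$, and (5.6) shows that $A$ dominates a positive multiple of $E(DD')$, as required. $\square$

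5.4. *Proof of Theorem* 3.4. Let $U_n^*$ be $U_n$ computed with the weights $\hat W_i$. Since $n^{-1}\sum_j\hat W_j\to1$ in outer probability, the identity in (2.2) gives $U_n^*(\hat\theta_n^*)=o_{p^*}(n^{-1/2})$. A Taylor expansion of $\hat W_i\hat W_j$ yields, uniformly in $\theta$,

$$U_n^*(\theta)=U_n(\theta)+(\mathbb U_n\dot k_\theta)(\hat\alpha_n-\alpha_0)+O_{p^*}(n^{-1}),\tag{5.9}$$

where $\dot k_\theta=\Delta_1D(W_2\dot W_1+W_1\dot W_2)'\,1(Q_\theta\ge0)$ is bounded. Thus $U_n(\hat\theta_n^*)=O_{p^*}(n^{-1/2})$, and Theorem 3.2 applies to $\hat\theta_n^*$.

In particular, $|\hat\theta_n^*-\theta_0|\le r_n=n^{-1/4}$ outside an event of outer probability tending to zero. When this inequality holds, the argument for (5.2) bounds $|\mathbb U_n(\dot k_{\hat\theta_n^*}-\dot k_{\theta_0})|$ by $K\,\mathbb U_nb_{\theta_0,r_n}$, whose mean is at most $Kr_n$. With (5.1), this shows that $\mathbb U_n\dot k_{\hat\theta_n^*}=E\dot k_{\theta_0}+o_{p^*}(1)$. Conditioning as in (2.3) and (5.5), we obtain

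$$E\dot k_{\theta_0}=P(m_1\dot W')-P(m_2\dot W')=-B.$$

Substitution of (3.2) and (5.8) in (5.9) now proves (3.5).

For the variance, we use the covariance identity that underlies the efficiency gains in [15, 18], and we verify it directly. Put $m=m_1-m_2$, so that $\varphi=Wm$. Differentiability in quadratic mean and the Cauchy–Schwarz inequality give

$$P_\alpha h=Ph+P(hS')(\alpha-\alpha_0)+o(|\alpha-\alpha_0|)$$

uniformly over functions $h$ with $|h|\le1$. We may therefore differentiate the identity $P_\alpha\{m\,W(\cdot\,;\alpha)\}=Pm$ at $\alpha_0$. The result is $P(m\dot W')+P(\varphi S')=0$, that is, $P(\varphi S')=B$.

For efficient $\hat\alpha_n$, the expression in braces in (3.5) equals $\mathbb G_n(\varphi-BV_0S)+o_{p^*}(1)$. The variance of $\varphi-BV_0S$ is $P(\varphi\varphi')-BV_0B'$, and the central limit theorem completes the proof. $\square$
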